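\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\len}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sHom}{\ul{\Hom}}

\begin{document}
\baselineskip=15pt

\title[A length inequality for tensor products]{A length inequality for tensor products and the Huneke--Wiegand conjecture}
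\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen--Macaulay local ring having an Artinian reduction of the form $A=k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$. We prove the Huneke--Wiegand conjecture for $R$: a maximal Cohen--Macaulay module $M$ that has rank is free if $M\otimes_RM^*$ is maximal Cohen--Macaulay. The codimension, the characteristic and the rank are arbitrary. The proof rests on the inequality $\len(A)\len(M\otimes_AN)\geq\len(M)\len(N)$, which we establish for all finitely generated $A$-modules. A relative form of it shows that rigid modules descend along a large class of flat extensions of one-dimensional rings. We do not settle the conjecture for all complete intersections, and we show that the inequality can fail for them.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the complete intersection case of a conjecture of Huneke and Wiegand:

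\begin{ques}[{\cite[pp.~473--474]{HW}}]\label{qintro}
Let $R$ be a local complete intersection ring and let $M$ be a maximal Cohen--Macaulay $R$-module that has rank. If $M\otimes_RM^*$ is maximal Cohen--Macaulay, must $M$ be free?
\end{ques}

Here $M^*=\Hom_R(M,R)$, and $M$ \emph{has rank} if it becomes free over the total quotient ring of $R$. Over a domain the latter condition is automatic. In dimension one the hypothesis on $M\otimes_RM^*$ says that $M$ is \emph{rigid}, i.e., that $\Ext^1_R(M,M)=0$; see (\ref{rigid}).

Question \ref{qintro} belongs to the study of depth of tensor products begun by Auslander \cite{Au} and continued over complete intersections in \cite{HW,HJW,CST}. Most results in that line require the depth of the tensor product to exceed the codimension of the ring, or the complexity of the modules. For instance, Celikbas, Sadeghi and Takahashi \cite[4.11]{CST} prove that $\depth(M\otimes_RM^*)\leq\cx(M)$ when $M$ is a nonfree maximal Cohen--Macaulay module that is locally free on the punctured spectrum. Bounds of this kind carry no information in dimension one, which is where the difficulty of Question \ref{qintro} lies.

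Huneke and Wiegand answered the question for hypersurfaces \cite[3.1]{HW}. Their conjecture, which was made for a wider class of rings, has recently been disproved over one-dimensional Gorenstein domains by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}. The latter paper also verifies it for ideals over equicharacteristic Gorenstein domains of embedding dimension at most three. For complete intersections of higher codimension, the published results known to us restrict the module: to two-generated monomial ideals over numerical semigroup rings \cite{GL}, to other special ideals \cite{HIW}, or to modules with bounded Betti numbers \cite{Ce}.

We answer Question \ref{qintro}, for all modules and in every codimension, over all deformations of Artinian monomial complete intersections.

\begin{thm}\label{thmintro}
Let $R$ be a Cohen--Macaulay local ring with a system of parameters $\ul t$ such that
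\[
R/(\ul t)\cong k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})
\]
for some field $k$. Let $M$ be a maximal Cohen--Macaulay $R$-module that has rank. Then $M$ is free provided one of the following conditions holds:
\begin{enumerate}[\rm(i)]
\item $M\otimes_RM^*$ is maximal Cohen--Macaulay.
\item $\dim(R)=1$ and $\Ext^m_R(M,M)=0$ for some $m\geq1$.
\end{enumerate}
\end{thm}

Only the reduction of $R$ is assumed to be monomial. Thus the theorem applies to
\[
R=V[[x_1,\dots,x_c]]/(x_1^{a_1}-th_1,\dots,x_c^{a_c}-th_c),
\]
where $V$ is any complete discrete valuation ring with uniformizer $t$, and $h_1,\dots,h_c$ are \emph{arbitrary} power series. Many of these rings are domains; see Example \ref{egdomain}. For even $m$, part (ii) is a theorem of Avramov and Buchweitz \cite[4.2]{AvBu}. For odd $m$ it is false without the rank hypothesis; see Example \ref{egrank}.

Theorem \ref{thmintro} is deduced from a statement on lengths, which we denote by $\len$.

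\begin{thm}\label{thmintro2}
Let $A=k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$ and let $M$ and $N$ be finitely generated $A$-modules. Then
\[
\len(A)\,\len(M\otimes_AN)\geq\len(M)\,\len(N)
\quad\text{and}\quad
\len(A)\,\len(\End_A(M))\geq\len(M)^2 .
\]
The second inequality is an equality if and only if $M$ is free.
\end{thm}

Two special cases are classical. If every $a_i$ is $2$ and the modules are quotients of $A$ by monomial ideals, the first inequality is the correlation inequality of Harris \cite{Ha} and Kleitman \cite{Kl}. If every $a_i$ is a power of the characteristic of $k$, then $A$ is a group algebra, and the theorem follows from the diagonal action on $M\otimes_kN$. In general we rescale the variables on one of the modules by indeterminates, and play the resulting symmetry under roots of unity against semicontinuity. Twisting by roots of unity has been used over these algebras and their quantum analogues to construct rank varieties \cite{BEH,PW}. Graded twists also appear in Xia's proof of the Auslander--Reiten conjecture for quantum complete intersections \cite{Xia}.

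The argument works over an arbitrary Artinian base ring. This gives the following descent statement, proved as Theorem \ref{descent}. It applies even to base rings over which the conjecture fails.

\begin{thm}\label{thmintro3}
Let $S$ be a one-dimensional complete Cohen--Macaulay local ring, let $t$ be a parameter of $S$, and set $R=S[[x_1,\dots,x_c]]/(x_1^{a_1}-th_1,\dots,x_c^{a_c}-th_c)$. Then every rigid maximal Cohen--Macaulay $R$-module that has rank is extended from $S$.
\end{thm}

We fall short of answering Question \ref{qintro} for every complete intersection. Example \ref{egfail} shows that the assertions of Theorem \ref{thmintro2} fail over an Artinian complete intersection of codimension four, so the general case needs a further idea.

\section{Definitions and Preliminary Results}

\begin{chunk}\textbf{Convention.}
Local rings are commutative and Noetherian, and modules are finitely generated. The zero module counts as free and as maximal Cohen--Macaulay. We write $\Omega M$ for the first syzygy in a minimal free resolution of $M$, and $\Tr M$ for Auslander's transpose. The module $\sHom_R(M,N)$ is the quotient of $\Hom_R(M,N)$ by the maps that factor through a free module. There is an isomorphism $\sHom_R(M,N)\cong\Tor_1^R(\Tr M,N)$; see \cite[3.9]{Yo}.
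\end{chunk}

\begin{chunk}\label{mult}\textbf{Rank and Multiplicity.} (\cite[\S3.3, \S4.7]{BH})
Let $R$ be a Cohen--Macaulay local ring with a system of parameters $\ul t$. For an $R$-module $X$ set $\ov X=X/(\ul t)X$. Let $e(\ul t,X)$ be the multiplicity of $X$, taken to be zero if $\dim(X)<\dim(R)$. We use the following facts.
\begin{enumerate}[\rm(i)]
\item $\len(\ov X)\geq e(\ul t,X)$. Equality holds if and only if $X$ is maximal Cohen--Macaulay, and then $\Tor_i^R(X,\ov R)=0$ for all $i\geq1$.
\item $e(\ul t,X)=\sum_{\fp}\len_{R_\fp}(X_\fp)\,e(\ul t,R/\fp)$, where $\fp$ runs over the minimal primes of $R$.
\item If $M$ has rank $r$ then, by (ii),
\[
e(\ul t,M\otimes_RN)=e(\ul t,\Hom_R(M,N))=r\cdot e(\ul t,N)
\]
for every $N$. In particular $\len(\ov M)=r\len(\ov R)$ if $M$ is also maximal Cohen--Macaulay.
\item If $R$ is Gorenstein and $M$ is maximal Cohen--Macaulay, then $M^*$ is maximal Cohen--Macaulay and $\ov{M^*}$ is the Matlis dual of $\ov M$. Hence $\len(\ov{M\otimes_RM^*})=\len(\End_{\ov R}(\ov M))$.
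\end{enumerate}
\end{chunk}

\begin{chunk}\label{rigid}\textbf{Rigid Modules.}
In the setting of (\ref{mult}) assume $\dim(R)=1$, so that $\ul t$ is a single element $t$. Let $M$ and $N$ be maximal Cohen--Macaulay, and assume $M$ has rank $r$. Then $\Hom_R(M,N)$ is maximal Cohen--Macaulay. Applying $\Hom_R(M,-)$ to $0\to N\xrightarrow{t}N\to\ov N\to0$ and using (\ref{mult})(i, iii), we get
\begin{equation}\label{homlength}
\len(\Hom_{\ov R}(\ov M,\ov N))=r\len(\ov N)+\len\big(0:_{\Ext^1_R(M,N)}t\big).
\end{equation}
The module $\Ext^1_R(M,N)$ has finite length, so the last term vanishes if and only if $\Ext^1_R(M,N)=0$. When $R$ is Gorenstein, this and (\ref{mult})(iv) recover a known fact \cite[5.9]{HJ}: $M$ is rigid if and only if $M\otimes_RM^*$ is torsion-free.
\end{chunk}

\begin{chunk}\label{cx}\textbf{Complexity.} (\cite{AvBu,Ei,Gu})
The \emph{complexity} $\cx(M)$ is the least integer $d\geq0$ such that the $i$th Betti number of $M$ is $O(i^{d-1})$. Let $R$ be a complete intersection of codimension at most $c$, with residue field $k$.
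\begin{enumerate}[\rm(i)]
\item If $\Tor_i^R(M,N)=0$ for all $i\gg0$, then $\cx(M)+\cx(N)\leq c$; see \cite[5.7 and 6.1]{AvBu}.
\item If $M$ is maximal Cohen--Macaulay, then $\cx(M^*)=\cx(M)$; see \cite[5.6]{AvBu}. As $M^*$ is a second syzygy of $\Tr M$, also $\cx(\Tr M)=\cx(M)$.
\item If $\Ext^m_R(M,M)=0$ for some even $m\geq2$, then $M$ has finite projective dimension; see \cite[4.2]{AvBu}.
\item If $R$ is complete, there are commuting classes $\chi_1,\dots,\chi_c\in\Ext^2_R(M,M)$ such that composition products make $\Ext^*_R(M,k)$ a finitely generated module over $k[\chi_1,\dots,\chi_c]$; see \cite{Gu} and \cite[\S3]{AvBu}.
\item If $\cx(M)\leq1$, then $\Omega^{i+2}M\cong\Omega^iM$ for $i\gg0$; see \cite[4.1]{Ei}. If in addition $M$ is maximal Cohen--Macaulay, then $M$ and $\Omega^2M$ agree up to free summands, because $\Omega$ is an autoequivalence of the stable category of maximal Cohen--Macaulay modules.
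\end{enumerate}
\end{chunk}

\begin{chunk}\label{extended}\textbf{Extended Modules.}
Let $S\to R$ be a module-finite flat homomorphism of complete local rings with the same residue field $k$. An $R$-module is \emph{extended} from $S$ if it is isomorphic to $R\otimes_SX$ for some $S$-module $X$. We need an easy analogue of Green's indecomposability theorem: \emph{every direct summand of $R\otimes_SX$ is isomorphic to $R\otimes_SX_0$ for a direct summand $X_0$ of $X$.}

By the Krull--Schmidt theorem it is enough to check that $R\otimes_SX$ is indecomposable when $X$ is. Its endomorphism ring is $R\otimes_S\End_S(X)$. The maximal ideal of $R$ generates an ideal inside the Jacobson radical of this ring, and the quotient $k\otimes_S\End_S(X)$ is local. So the endomorphism ring is local.
\end{chunk}

\section{Main result}

This section is devoted to the following theorem, which contains Theorem \ref{thmintro}.

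\begin{thm}\label{main}
Let $R$ be a Cohen--Macaulay local ring with a system of parameters $\ul t$ such that $R/(\ul t)\cong k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$ for some field $k$. Let $M$ and $N$ be maximal Cohen--Macaulay $R$-modules, and assume $M$ has rank.
\begin{enumerate}[\rm(i)]
\item If $M\otimes_RM^*$ is maximal Cohen--Macaulay, then $M$ is free.
\item If $M\otimes_RN$ is maximal Cohen--Macaulay, then $\cx(M)+\cx(N)\leq c$.
\item If $\dim(R)=1$ and $\Ext^m_R(M,M)=0$ for some $m\geq1$, then $M$ is free.
\end{enumerate}
\end{thm}

The proof comes at the end of the section. The work is done over Artinian rings, where we prove an inequality (Theorem \ref{ineq}) and then examine when it is an equality (Proposition \ref{equality}). The following notation is in force through Proposition \ref{equality}.

\begin{chunk}\label{setup}\textbf{Twisting.}
Let $(B,\fn)$ be an Artinian local ring, let $a_1,\dots,a_c$ be positive integers, and set
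\[
A=B[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})\quad\text{and}\quad n=a_1\cdots a_c .
\]
The length of an $A$-module is the same over $A$ and over $B$. Take indeterminates $s_1,\dots,s_c$ and set
\[
D=B[s_1,\dots,s_c]_{(\fn,\,s_1-1,\dots,\,s_c-1)}\quad\text{and}\quad L=D_{\fn D}=B[s_1,\dots,s_c]_{\fn B[s_1,\dots,s_c]}.
\]
The ring $D$ is Cohen--Macaulay, and $\fn D$ is its only minimal prime. The sequence $\ul z=s_1-1,\dots,s_c-1$ is a system of parameters of $D$ with $D/(\ul z)=B$, and it generates the maximal ideal of the regular local ring $D/\fn D$. The Artinian local ring $L$ is faithfully flat over $B$, with maximal ideal $\fn L$. A subscript $D$ or $L$ denotes base change from $B$. Thus $\len_L(X_L)=\len_B(X)$ for every $B$-module $X$.

Fix $A$-modules $M$ and $N$. Let $M^s_D$ be the $A_D$-module obtained from $M_D$ by letting $x_i$ act as $s_ix_i$, and define $M^s_L$ likewise. Since the $s_i$ are units, this is restriction of scalars along an automorphism. Modulo $\ul z$, the module $M^s_D$ becomes $M$.

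On $X=\Hom_B(M,N)$ consider the operators $p_i(\psi)=x_i\circ\psi$ and $q_i(\psi)=\psi\circ x_i$. They all commute, and $p_i^{a_i}=q_i^{a_i}=0$. On $X_D$ and on $X_L$ set
\[
u_i=p_i-s_iq_i\quad\text{and}\quad v_i=\sum_{j=0}^{a_i-1}p_i^{a_i-1-j}(s_iq_i)^j .
\]
Then $u_iv_i=p_i^{a_i}-s_i^{a_i}q_i^{a_i}=0$. The common kernel of $u_1,\dots,u_c$ on $X_D$ is $\Hom_{A_D}(M^s_D,N_D)$, and on $X_L$ it is $\Hom_{A_L}(M^s_L,N_L)$.

Finally, $\mu\colon A\otimes_BN\to N$ denotes the multiplication map.
\end{chunk}

We begin with the generic twist. The map $\tilde\psi$ in the proof is Higman's transfer \cite{Hi}.

\begin{lem}\label{generic}
In the setting of {\rm(\ref{setup})} one has
\[
n\,\len_L(\Hom_{A_L}(M^s_L,N_L))\geq\len_B(\Hom_B(M,N)).
\]
If equality holds, then every $A_L$-linear map $M^s_L\to N_L$ factors through $\mu_L\colon A_L\otimes_LN_L\to N_L$.
\end{lem}

\begin{proof}
Set $K_0=X_L$ and $K_i=\ker(u_1)\cap\dots\cap\ker(u_i)\subseteq X_L$. Each $K_i$ is stable under all the operators $p_l$ and $q_l$. We claim that for $i=1,\dots,c$,
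\begin{equation}\label{step}
a_i\len(K_i)\geq\len(K_{i-1}),\quad\text{and equality implies } K_i=v_iK_{i-1}.
\end{equation}

Fix $i$ and write $a=a_i$. By successively adjoining roots and passing to a local factor, we find a module-finite free local extension $B\to B'$ over which
\[
1+T+\dots+T^{a-1}=(T-\zeta_2)\cdots(T-\zeta_a).
\]
The $\zeta_j$ are units. The ring attached to $B'$ in (\ref{setup}) in place of $L$ is $L\otimes_BB'$, which is free over $L$. So this base change commutes with kernels and images, multiplies all lengths by the same positive integer, and detects equality of submodules. To prove (\ref{step}) we may therefore assume $B=B'$.

Set $\zeta_1=1$ and $w_j=p_i-\zeta_js_iq_i$. Then $w_1=u_i$ and $w_2\cdots w_a=v_i$. Let $\sigma_j$ be the $B$-algebra automorphism of $L$ that sends $s_i$ to $\zeta_js_i$ and fixes the other indeterminates. The semilinear bijection $1\otimes\sigma_j$ of $X\otimes_BL$ preserves lengths of submodules. It commutes with $u_1,\dots,u_{i-1}$, and it conjugates $w_1$ to $w_j$. Hence it carries $K_i=K_{i-1}\cap\ker(w_1)$ onto $K_{i-1}\cap\ker(w_j)$.

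Thus the endomorphisms $w_1,\dots,w_a$ of $K_{i-1}$ all have kernels of length $\len(K_i)$. The kernel of a composite has length at most the sum of the lengths of the kernels of its factors. Applying this to $v_i=w_2\cdots w_a$, and noting that $v_iK_{i-1}\subseteq K_i$, we obtain
\[
\len(K_i)\geq\len(v_iK_{i-1})\geq\len(K_{i-1})-(a-1)\len(K_i).
\]
Both parts of (\ref{step}) follow.

Combining the inequalities in (\ref{step}) gives $n\len(K_c)\geq\len(K_0)$, which is the first assertion. If equality holds here, it holds at every step, and so $K_c=v_1\cdots v_cX_L$. Given $\psi\in X_L$, define $\tilde\psi\colon M^s_L\to A_L\otimes_LN_L$ by
\[
\tilde\psi(m)=\sum_{\alpha}x_1^{a_1-1-\alpha_1}\cdots x_c^{a_c-1-\alpha_c}\otimes\psi(x_1^{\alpha_1}\cdots x_c^{\alpha_c}\cdot m).
\]
The sum is over all $\alpha$ with $0\leq\alpha_i<a_i$, and the dot denotes the action on $M^s_L$. Shifting the index $\alpha_i$ by one and using $x_i^{a_i}=0$ shows that $\tilde\psi(x_i\cdot m)=x_i\tilde\psi(m)$. So $\tilde\psi$ is $A_L$-linear. Since $\mu_L\tilde\psi=v_1\cdots v_c(\psi)$, the second assertion follows.
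\end{proof}

Next we specialize the indeterminates to $1$.

\begin{lem}\label{special}
In the setting of {\rm(\ref{setup})} one has
\[
\len_B(\Hom_A(M,N))\geq\len_L(\Hom_{A_L}(M^s_L,N_L)).
\]
If equality holds, then every $A$-linear map $M\to N$ is the reduction modulo $\ul z$ of an $A_D$-linear map $M^s_D\to N_D$.
\end{lem}

\begin{proof}
Let $\theta=(u_1,\dots,u_c)\colon X_D\to X_D^{\,c}$ and let $Y$ be its cokernel. A bar denotes reduction modulo $\ul z$. The map $\ov\theta\colon X\to X^c$ has kernel $\Hom_A(M,N)$ and cokernel $\ov Y$. The localization of $\theta$ at $\fn D$ has kernel $\Hom_{A_L}(M^s_L,N_L)$ and cokernel $Y_{\fn D}$. Counting lengths and using (\ref{mult})(ii), we get
\[
\len_B(\Hom_A(M,N))-\len_L(\Hom_{A_L}(M^s_L,N_L))=\len(\ov Y)-\len(Y_{\fn D})=\len(\ov Y)-e(\ul z,Y).
\]
This is nonnegative by (\ref{mult})(i), and if it is zero then $\Tor_1^D(Y,B)=0$. In that case, with $I$ the image of $\theta$, the map $\ov I\to X^c$ is injective. As the sequence $\ov{\ker(\theta)}\to X\to\ov I\to0$ is exact, $\ker(\theta)$ maps onto $\ker(\ov\theta)$.
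\end{proof}

Theorem \ref{thmintro2} is the case $B=k$ of the next result.

\begin{thm}\label{ineq}
Let $B$ be an Artinian local ring, let $A=B[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$, and set $n=a_1\cdots a_c$. For all $A$-modules $M$ and $N$ one has
\[
n\,\len(\Hom_A(M,N))\geq\len(\Hom_B(M,N))\quad\text{and}\quad n\,\len(M\otimes_AN)\geq\len(M\otimes_BN).
\]
Moreover the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $n\,\len(\End_A(M))=\len(\End_B(M))$.
\item The multiplication map $\mu\colon A\otimes_BM\to M$ has an $A$-linear section.
\item $M$ is extended from $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{generic} and \ref{special} give the first inequality. Let $(-)^\vee$ be Matlis duality over $B$. Then $\Hom_A(M,N^\vee)\cong(M\otimes_AN)^\vee$ and $\Hom_B(M,N^\vee)\cong(M\otimes_BN)^\vee$, so the second inequality is the first one for the pair $(M,N^\vee)$.

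Assume (i). Then equality holds in both lemmas with $N=M$. By Lemma \ref{special} the identity of $M$ lifts to an $A_D$-linear map $\Phi\colon M^s_D\to M_D$. As an endomorphism of the $D$-module $M_D$, the map $\Phi$ is surjective by Nakayama's lemma, and hence bijective. By Lemma \ref{generic} the isomorphism $\Phi\otimes_DL$ factors through $\mu_L$, so $\mu_L$ has a section. In other words, the map $\Hom_A(M,A\otimes_BM)\to\End_A(M)$ induced by $\mu$ becomes surjective after the faithfully flat base change $B\to L$. It is therefore surjective, and (ii) holds.

That (ii) implies (iii) follows from (\ref{extended}). Finally, if $M=A\otimes_BM_0$ and $\ell=\len(\End_B(M_0))$, then $\End_A(M)$ has length $n\ell$ and $\End_B(M)$ has length $n^2\ell$. So (iii) implies (i).
\end{proof}

For two different modules, equality need not force Tor to vanish; see Example \ref{egequal}. It does have the following consequences.

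\begin{prop}\label{equality}
Assume $B=k$ is a field, and let $M$ and $N$ be $A$-modules such that
\[
\len(A)\,\len(\Hom_A(M,N))=\len(M)\,\len(N).
\]
\begin{enumerate}[\rm(i)]
\item $\Ext^i_A(\varphi,k)=0$ for every homomorphism $\varphi\colon M\to N$ and every $i\geq1$.
\item $\cx(M)+\cx(N)\leq c$.
\end{enumerate}
\end{prop}

\begin{proof}
Equality holds in Lemmas \ref{generic} and \ref{special}. Here $D$ is a domain and $L$ is its field of fractions. In particular, a map that factors through $\mu_L$ factors through a free $A_L$-module.

(i) Lift $\varphi$ to a map $\Phi\colon M^s_D\to N_D$. Let $F$ and $G$ be minimal free resolutions of $M$ and $N$. Then $F^s_D$ and $G_D$ are free resolutions of $M^s_D$ and $N_D$ over $A_D$, and their differentials have entries in the ideal $(x_1,\dots,x_c)$. Lift $\Phi$ to a chain map $F^s_D\to G_D$, and reduce its $i$th component modulo this ideal. The result is a matrix $C$ with entries in $D$.

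Over $L$, the transpose of $C$ represents $\Ext^i_{A_L}(\Phi\otimes_DL,L)$. This map is zero for $i\geq1$, since $\Phi\otimes_DL$ factors through a free module. Hence $C=0$. Modulo $\ul z$ the transpose of $C$ represents $\Ext^i_A(\varphi,k)$, which is therefore zero.

(ii) Set $M'=M^s_L$ and $N_i=(\Omega^iN)_L$, and for $i\geq0$ put
\[
\delta_i=\len(\Hom_{A_L}(M',N_i))-\len(M')\len(N_i)/n .
\]
We know that $\delta_0=0$. An exact sequence $0\to N_{i+1}\to A_L^b\to N_i\to0$ induces an exact sequence
\[
0\to\Hom(M',N_{i+1})\to\Hom(M',A_L^b)\to\Hom(M',N_i)\to\sHom(M',N_i)\to0 .
\]
As $A_L$ is self-injective of length $n$, the second term has length $b\len(M')$. It follows that
\[
\delta_i+\delta_{i+1}=\len(\sHom(M',N_i)).
\]
If $\delta_i=0$, then Lemma \ref{generic}, applied to the pair $(M,\Omega^iN)$, gives $\sHom(M',N_i)=0$, and so $\delta_{i+1}=0$. By induction,
\[
\Tor^{A_L}_{i+1}(\Tr M',N_L)\cong\sHom(M',N_i)=0\quad\text{for all } i\geq0 .
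\]
The modules $M'$ and $N_L$ have the same Betti numbers as $M$ and $N$, respectively. So (\ref{cx})(i, ii) completes the proof.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Set $A=\ov R=R/(\ul t)$ and let $r$ be the rank of $M$. Since $A$ is a complete intersection, so is $R$. Reduction modulo $\ul t$ does not change the Betti numbers of a maximal Cohen--Macaulay module. Also $\len(\ov M)=r\len(A)$; see (\ref{mult})(iii).

Suppose $M\otimes_RN$ is maximal Cohen--Macaulay. By (\ref{mult})(i, iii) we have $\len(\ov M\otimes_A\ov N)=r\len(\ov N)$. Writing $(-)^\vee=\Hom_A(-,A)$, Matlis duality turns this into
\begin{equation}\label{reduced}
\len(A)\,\len(\Hom_A(\ov M,\ov N^{\vee}))=\len(\ov M)\,\len(\ov N^{\vee}).
\end{equation}
Now (ii) follows from Proposition \ref{equality}(ii) and (\ref{cx})(ii). If $N=M^*$, then $\ov N^\vee\cong\ov M$ by (\ref{mult})(iv). So (\ref{reduced}) and Theorem \ref{ineq} show that $\ov M$ is extended from $k$, i.e., that it is free. Hence $M$ is free, which proves (i).

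For (iii), in view of (\ref{cx})(iii), we may assume $m=2j+1$ with $j\geq0$. The module $M'=\Omega^{2j}M$ is maximal Cohen--Macaulay and has rank. Moreover $\Ext^1_R(M',M)=0$ and $\ov{M'}\cong\Omega^{2j}\ov M$. By (\ref{homlength}), the pair $(\ov{M'},\ov M)$ satisfies the hypothesis of Proposition \ref{equality}.

Every class $\xi\in\Ext^{2j}_A(\ov M,\ov M)$ is represented by a homomorphism $\varphi\colon\ov{M'}\to\ov M$. For $i\geq1$, composition with $\xi$ is, up to sign, the map
\[
\Ext^i_A(\varphi,k)\colon\Ext^i_A(\ov M,k)\longrightarrow\Ext^i_A(\ov{M'},k)\cong\Ext^{i+2j}_A(\ov M,k),
\]
and this is zero by Proposition \ref{equality}(i). In particular $\chi_1^j,\dots,\chi_c^j$ annihilate $\Ext^{\geq1}_A(\ov M,k)$. By (\ref{cx})(iv) we conclude that $\Ext^i_A(\ov M,k)=0$ for $i\gg0$. As $A$ is Artinian, $\ov M$ is free, and hence so is $M$.
\end{proof}

\begin{rmk}
Theorem \ref{main} also holds for a ring $R$ that admits a flat local homomorphism to a ring $R'$ of the kind considered there. Indeed, the hypotheses on the modules ascend to the Cohen--Macaulay ring $R'$, and Betti numbers are unchanged. For example, the reduction of $R$ need only become monomial after an extension of the residue field.
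\end{rmk}

Two questions are left open by these arguments.

\begin{ques}\label{q1}
In Theorem \ref{main}(ii), must $\Tor^R_i(M,N)$ vanish for all $i\geq1$? Corollary \ref{codim3} treats a first case.
\end{ques}

\begin{ques}
Which Artinian complete intersections satisfy the conclusion of Theorem \ref{thmintro2}? Question \ref{qintro} has a positive answer over every deformation of such a ring, by the proof of Theorem \ref{main}(i).
\end{ques}

\section{Applications and Examples}

Our first application uses Theorem \ref{ineq} over a base that is not a field. It is the precise form of Theorem \ref{thmintro3}.

\begin{thm}\label{descent}
Let $S$ be a one-dimensional complete Cohen--Macaulay local ring and let $t$ be a parameter of $S$. Choose positive integers $a_i$ and arbitrary elements $h_i\in S[[x_1,\dots,x_c]]$, and set
\[
R=S[[x_1,\dots,x_c]]/(x_1^{a_1}-th_1,\dots,x_c^{a_c}-th_c).
\]
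For a maximal Cohen--Macaulay $R$-module $M$ that has rank, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $M$ is rigid.
\item $M\cong R\otimes_SM_0$ for a rigid maximal Cohen--Macaulay $S$-module $M_0$ that has rank.
\end{enumerate}
\end{thm}

\begin{proof}
A bar denotes reduction modulo $t$, and $n=a_1\cdots a_c$. We have $\ov R=\ov S[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$. The element $t$ and the defining equations of $R$ form a system of parameters of a Cohen--Macaulay local ring, so $t$ is $R$-regular. Since $S$ is complete and $\ov R$ is free of rank $n$ over $\ov S$, it follows that $R$ is free of rank $n$ over $S$. In particular (ii) implies (i), by flat base change.

Assume (i) and let $r$ be the rank of $M$. The total quotient rings of $S$ and $R$ are obtained by inverting $t$, so $M$ has rank $rn$ over $S$. Set $E=\Ext^1_S(M,M)$. Applying (\ref{homlength}) over $R$ and over $S$ yields
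\[
\len(\End_{\ov R}(\ov M))=r\len(\ov M)\quad\text{and}\quad\len(\End_{\ov S}(\ov M))=rn\len(\ov M)+\len(0:_Et).
\]
By Theorem \ref{ineq}, the second length is at most $n$ times the first. Therefore $E=0$ and equality holds. By the same theorem, the multiplication map $\mu\colon R\otimes_SM\to M$ has a section modulo $t$.

We lift this section. The $\ov R$-module $\Hom_{\ov S}(\ov R,\ov S)$ is generated by the functional that takes the coefficient of $x_1^{a_1-1}\cdots x_c^{a_c-1}$. Nakayama's lemma and a comparison of ranks over $S$ give $\Hom_S(R,S)\cong R$. Hence $R\otimes_SM\cong\Hom_S(R,M)$, and so
\[
\Ext^1_R(M,R\otimes_SM)\cong\Ext^1_S(M,M)=0 .
\]
Consequently the section lifts to an $R$-linear map $\rho\colon M\to R\otimes_SM$. The composite $\mu\rho$ is the identity modulo $t$, so it is an automorphism. Thus $M$ is a direct summand of $R\otimes_SM$.

By (\ref{extended}) we have $M\cong R\otimes_SM_0$, where $M_0$ is a direct summand of the $S$-module $M$. As such, $M_0$ is maximal Cohen--Macaulay and rigid. By faithful flatness, $M_0[1/t]$ is locally free of rank $r$ over the Artinian ring $S[1/t]$. Hence $M_0$ has rank $r$.
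\end{proof}

\begin{cor}\label{ascent}
Let $S$ and $R$ be as in Theorem \ref{descent}, with $S$ Gorenstein. The following statement holds for $R$ if and only if it holds for $S$: every torsion-free module $M$ that has rank, and for which $M\otimes M^*$ is torsion-free, is free.
\end{cor}

\begin{proof}
The ring $R$ is Gorenstein as well. Combine (\ref{rigid}) and Theorem \ref{descent}, and note that $M_0$ is free if and only if $R\otimes_SM_0$ is.
\end{proof}

Corollary \ref{ascent} can be iterated, with a new parameter $t$ at each stage. One may start from any complete one-dimensional hypersurface, by \cite[3.1]{HW}, or from any complete one-dimensional ring covered by Theorem \ref{main}.

We turn to pairs of modules. Theorem \ref{main}(ii) shows at once that $M$ is free if $M\otimes_RN$ is maximal Cohen--Macaulay and $\cx(N)=c$. For small $c$ it gives more. The final step below is the familiar argument with Hochster's theta invariant; cf.\ \cite{HW,Ce}.

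\begin{cor}\label{codim3}
Let $R$ be as in Theorem \ref{main}, with $\dim(R)=1$ and $c\leq3$. Let $M$ and $N$ be torsion-free $R$-modules that have rank. If $M\otimes_RN$ is torsion-free, then $\Tor_i^R(M,N)=0$ for all $i\geq1$.
\end{cor}

\begin{proof}
By Theorem \ref{main}(ii) and symmetry we may assume $\cx(M)\leq1$. For every $R$-module $X$ and every $i\geq1$, the module $\Tor_i^R(M,X)$ has finite length, and it is naturally isomorphic to $\Tor_{i+2}^R(M,X)$ by (\ref{cx})(v). Hence
\[
\vartheta(X)=\len(\Tor_2^R(M,X))-\len(\Tor_1^R(M,X))
\]
is additive on short exact sequences. Since $0=\vartheta(R/tR)=\len(R/tR)\,\vartheta(k)$, the function $\vartheta$ vanishes on modules of finite length.

Choose an exact sequence $0\to N\to R^{b}\to Z\to0$ with $Z$ of finite length. Then $\Tor_1^R(M,Z)$ is a finite length submodule of $M\otimes_RN$, so it is zero. As $\vartheta(Z)=0$, periodicity gives $\Tor_i^R(M,Z)=0$ for all $i\geq1$. The assertion follows.
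\end{proof}

Theorem \ref{thmintro2} can also be read as a statement in linear algebra.

\begin{cor}
Let $X_1,\dots,X_c$ be commuting $m\times m$ matrices over a field $k$, and let $a_i$ be the degree of the minimal polynomial of $X_i$. Then the matrices that commute with all the $X_i$ form a vector space of dimension at least $m^2/(a_1\cdots a_c)$.
\end{cor}

\begin{proof}
We may assume $k$ is algebraically closed. Let $f_i$ be the minimal polynomial of $X_i$. The algebra $k[x_1,\dots,x_c]/(f_1(x_1),\dots,f_c(x_c))$ is a product of local algebras $A_j$, each of the form considered in Theorem \ref{thmintro2}. Let $k^m=\bigoplus_jM_j$ be the corresponding decomposition. By that theorem and the Cauchy--Schwarz inequality,
\[
\sum_j\len(\End_{A_j}(M_j))\geq\sum_j\frac{\len(M_j)^2}{\len(A_j)}\geq\frac{m^2}{a_1\cdots a_c}. \qedhere
\]
\end{proof}

The remainder of the paper consists of examples. The first shows that Theorem \ref{main} covers families of complete domains in every codimension.

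\begin{eg}\label{egdomain}
Let $a_1,\dots,a_c\geq2$ be pairwise coprime, and let $b_i\geq2$ be coprime to $a_i$. Set $n=a_1\cdots a_c$. Give $t$ weight $n$ and $x_i$ weight $nb_i/a_i$. For each $i$ let $g_i$ be any power series in $(t,x_1,\dots,x_c)$ with zero constant term such that all terms of $tg_i$ have weight greater than $nb_i$. Consider
\[
R=k[[t,x_1,\dots,x_c]]/(x_1^{a_1}-t^{b_1}-tg_1,\dots,x_c^{a_c}-t^{b_c}-tg_c).
\]
This is a one-dimensional complete intersection of codimension $c$, and $R/tR$ has the form required in Theorem \ref{main}.

The initial forms $x_i^{a_i}-t^{b_i}$ are a regular sequence, so they define the associated graded ring $G$ of the weight filtration. The ring $G$ is free of rank $n$ over $k[t]$. It maps onto $k[\tau^n,\tau^{nb_1/a_1},\dots,\tau^{nb_c/a_c}]$, which also has rank $n$ because the exponents have no common factor. So $G$ is a domain, and hence $R$ is a domain. Therefore $M\otimes_RM^*$ has torsion, and $\Ext^m_R(M,M)\neq0$ for all $m\geq1$, for every nonfree torsion-free $R$-module $M$.
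\end{eg}

The rank hypothesis cannot be dropped from Theorem \ref{main}.

\begin{eg}\label{egrank}
Let $R=k[[t,x]]/(x^2-tx)$ and $M=R/(x)$. Then $R/tR=k[x]/(x^2)$ and $M^*\cong M$. So $M\otimes_RM^*\cong M$ is maximal Cohen--Macaulay, although $M$ is not free. The minimal resolution of $M$ is given by $x$ and $x-t$ alternately, and it shows that $\Ext^m_R(M,M)=0$ for all odd $m$.
\end{eg}

The next example explains why the length inequality alone does not answer Question \ref{q1}.

\begin{eg}\label{egequal}
Let $A=k[x,y]/(x^2,y^2)$, where the characteristic of $k$ is not $2$. Set $M=A/(x+y)$ and $N=A/(x-y)$. Then $M\otimes_AN\cong k$, so $\len(A)\len(M\otimes_AN)=4=\len(M)\len(N)$. On the other hand $\Tor_1^A(M,N)\cong(xy)\neq0$.
\end{eg}

Finally, Theorem \ref{thmintro2} does not extend to all Artinian complete intersections.

\begin{eg}\label{egfail}
Let $k$ be an infinite field and let
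\[
A=k[x,y,z,w]/(xw-yz,\ x^3,\ w^3,\ y^3+z^3).
\]
The four forms have no common zero other than the origin, so $A$ is an Artinian complete intersection of length $54$. For $\alpha\in k$ set
\[
C_\alpha=A/(z-\alpha x,\ w-\alpha y)\cong k[x,y]/(x^3,y^3).
\]
Then $\End_A(C_\alpha)$ has length $9$. If $\beta\neq\alpha$, the elements $z-\alpha x$ and $w-\alpha y$ act on $C_\beta$ as nonzero scalar multiples of $x$ and $y$. So $\Hom_A(C_\alpha,C_\beta)$ is the socle of $C_\beta$, which has length $1$.

Let $M$ be the direct sum of the modules $C_\alpha$ for $e$ distinct values of $\alpha$. It is not free, and
\[
\len(A)\len(\End_A(M))-\len(M)^2=54\big(9e+e(e-1)\big)-81e^2=27e(16-e).
\]
For $e=16$ we thus have equality for a nonfree module. For $e\geq17$ the second inequality of Theorem \ref{thmintro2} fails, and by Matlis duality so does the first. These are statements about the Artinian ring $A$ only, and we do not derive from them a negative answer to Question \ref{qintro}.
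\end{eg}

\begin{thebibliography}{99}

\bibitem{Au} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{AvBu} L. L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{BEH} D. J. Benson, K. Erdmann and M. Holloway, \emph{Rank varieties for a class of finite-dimensional local algebras}, J. Pure Appl. Algebra \textbf{211} (2007), 497--510.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Ce} O. Celikbas, \emph{On the vanishing of the theta invariant and a conjecture of Huneke and Wiegand}, Pacific J. Math. \textbf{309} (2020), 103--144.

\bibitem{CST} O. Celikbas, A. Sadeghi and R. Takahashi, \emph{Bounds on depth of tensor products of modules}, J. Pure Appl. Algebra \textbf{219} (2015), 1670--1684; arXiv:1309.7104.

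\bibitem{CGI} L. W. Christensen, A. Gerko and S. B. Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

\bibitem{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{GL} P. A. Garc\'{\i}a-S\'anchez and M. J. Leamer, \emph{Huneke--Wiegand conjecture for complete intersection numerical semigroup rings}, J. Algebra \textbf{391} (2013), 114--124.

\bibitem{Gu} T. H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{Ha} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{Hi} D. G. Higman, \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954), 369--376.

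\bibitem{HIW} C. Huneke, S. B. Iyengar and R. Wiegand, \emph{Rigid ideals in Gorenstein rings of dimension one}, Acta Math. Vietnam. \textbf{44} (2019), 31--49.

\bibitem{HJ} C. Huneke and D. A. Jorgensen, \emph{Symmetry in the vanishing of Ext over Gorenstein rings}, Math. Scand. \textbf{93} (2003), 161--184.

\bibitem{HJW} C. Huneke, D. A. Jorgensen and R. Wiegand, \emph{Vanishing theorems for complete intersections}, J. Algebra \textbf{238} (2001), 684--702.

\bibitem{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

\bibitem{Kl} D. J. Kleitman, \emph{Families of non-disjoint subsets}, J. Combinatorial Theory \textbf{1} (1966), 153--155.

\bibitem{PW} J. Pevtsova and S. Witherspoon, \emph{Varieties for modules of quantum elementary abelian groups}, Algebr. Represent. Theory \textbf{12} (2009), 567--595.

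\bibitem{Ph} S. Pham, \emph{A counterexample to the Huneke--Wiegand conjecture}, arXiv:2609.07615.

\bibitem{Xia} W. Xia, \emph{The Auslander--Reiten conjecture for quantum complete intersections}, arXiv:2609.24007.

\bibitem{Yo} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. \textbf{146}, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
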